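\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue]{hyperref}

\begin{document}
\title{Exact Crossover from Kibble-Zurek Scaling to Slow Driving in a Trapped Bose-Einstein Condensate with Spin-Orbit Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a harmonically trapped condensate with Raman-type spin-orbit coupling (SOC) that is ramped from the zero-momentum phase into the plane-wave phase. The unstable modes of the critical theory in the trap are found exactly. For weak noise we derive, from the nonlinear equation of motion, closed formulas for the formation time and for the distribution of the number of domain walls at that time. They are universal functions of one variable, and they connect the Kibble-Zurek power laws to a plateau with two walls. A state without walls requires ramps that are slower by a further factor, which diverges with the size of the cloud.
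\end{abstract}

\maketitle

{\it Introduction}. A system driven through a continuous phase transition orders in patches, and defects remain where the patches meet. The Kibble-Zurek mechanism (KZM) \cite{Kibble,Zurek} relates their number to the driving speed by a power law. In a finite or trapped system this law must end when the drive is slow enough, and the scaling argument does not say how.

Cold atoms have been used to test the KZM at several transitions, including the one at which a single-well dispersion becomes a double well \cite{Clark,Feng}. Raman-type SOC \cite{Lin,Li} realizes this transition. For the uniform gas, Ye {\it et al.} \cite{Ye} obtained the mean-field exponents $\nu=1/2$ and $z=2$ and confirmed them numerically. Liu and Zhang \cite{Liu} simulated the trapped gas and fitted exponents $0.23\pm0.04$ for the domain number and $0.52\pm0.03$ for the formation time. They saw deviations for slow ramps, and asked whether the crossover to the adiabatic region is universal and how it can be identified analytically. Yi {\it et al.} \cite{Yi} later observed homogeneous and inhomogeneous power laws in an experiment. To our knowledge, no solution for the crossover itself has been given.

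In this paper we give one for weak noise. We reduce the trapped gas to a critical field equation by a gradient expansion, and prove our results for that equation. We obtain the formation time, the magnetization profile and the full distribution of the wall number throughout the crossover. We also show that slow ramps do not lead directly to a single domain. The reason is that the order parameter is the gradient of a phase.

{\it Kibble-Zurek Mechanism}. Let the distance from the critical point be $\epsilon=-t/\tau_q$. The KZM equates the relaxation time, which scales as $|\epsilon|^{-\nu z}$, with $|t|$. For $\nu=1/2$ and $z=2$ the resulting time and length are
\begin{equation}
\hat t\propto\tau_q^{1/2},\qquad \hat\xi\propto\tau_q^{1/4}.
\label{kz}
\end{equation}
Weak noise adds a logarithmic delay, because the fluctuations must be amplified before they are visible \cite{Lythe}.

In a trap the critical point depends on position. The usual treatment keeps Eq.~(\ref{kz}) where the critical front outruns the local sound, and assumes that no defects form elsewhere \cite{Zurek09,Campo,Sabbatini}. This is an estimate for large defect numbers. It gives neither prefactors nor the approach to a few defects.

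{\it Bose-Einstein Condensate with SOC}. We use the quasi-one-dimensional model of Ref.~\cite{Liu}, in units where $\hbar$, the atomic mass and the trap frequency $\omega_x$ equal one. The Gross-Pitaevskii (GP) energy is
\begin{align}
\int dx\,\Big[&\Psi^\dagger\Big(\frac{k_x^2}{2}+\gamma k_x\sigma_z+\frac{\Omega}{2}\sigma_x+\frac{x^2}{2}\Big)\Psi\nonumber\\
&+\frac g2(n_1^2+n_2^2)+g_{12}n_1n_2\Big],
\label{gp}
\end{align}
with $n_i=|\psi_i|^2$ and, as there, $g_{12}>g$. Put $\bar g=(g+g_{12})/2$. The Thomas-Fermi density is $n=n_0(1-x^2/R^2)$, and $c^2=\bar gn_0=R^2/2$. The local critical coupling $2\gamma^2+(g_{12}-g)n$ \cite{Li} is largest at the center. Its relative variation across the cloud is
\begin{equation}
\kappa=(g_{12}-g)n_0/2\gamma^2\ll1 .
\end{equation}
We lower $\Omega$ at the rate $2\gamma^2/\tau_q$, and set $t=0$ when the center is critical. Then $\epsilon(x,t)=-t/\tau_q+\kappa x^2/R^2$.

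In the spirit of trap-size scaling \cite{Vicari}, define
\begin{equation}
\begin{aligned}
\ell&=\Big(\frac{R}{2\gamma\sqrt\kappa}\Big)^{1/2},&\quad \omega_*&=\sqrt{\kappa/2},\\
\tau_*&=\frac{2\sqrt2\,\gamma R}{\kappa},&\eta^2&=\frac{\bar g}{\ell\omega_*}.
\end{aligned}
\label{scales}
\end{equation}
From now on $x$ is measured in units of $\ell$ and $t$ in units of $1/\omega_*$. For $1/\gamma,\,1/c\ll\ell\ll R$, the common phase $\theta$ of the two components obeys (see the Appendix)
\begin{equation}
\ddot\theta=\partial_x\big[(x^2-s)u-u_{xx}+2u^3\big],\qquad u=\theta_x ,
\label{eom}
\end{equation}
where
\begin{equation}
s=rt,\qquad r=\tau_*/\tau_q .
\end{equation}
This is the Lifshitz theory of the transition \cite{Yang,Cole} with the trap added. The magnetization is $j_z=(n_1-n_2)/n=-u/\gamma\ell$, so domain walls are sign changes of $u$. The quantity $\eta^2$ plays the role of $\hbar$, and it can be reduced by raising the atom number at fixed $R$. All microscopic parameters enter through $r$ and $\eta$.

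{\it Quench Dynamics of Trapped BEC with SOC}. We write
\begin{equation}
u(x)=\mathrm{Re}\int_0^\infty f(q)e^{iqx}\,dq .
\label{fourier}
\end{equation}
In terms of $f$, the linearized fourth-order equation becomes a radial harmonic oscillator (see the Appendix). Its unstable modes grow at the rates
\begin{equation}
\lambda_k(s)=\tfrac12\sqrt{(s-4k-1)(s-4k-3)},
\label{rates}
\end{equation}
for $k=0,1,\dots$ and $s>4k+3$. Each rate belongs to two modes, one even and one odd. The fastest pair is $u=\mathrm{Re}(e^{i\alpha}F_p)$, where $\alpha$ is arbitrary and
\begin{equation}
F_p(x)=\int_0^\infty q^pe^{-q^2/2+iqx}dq,\qquad p=\frac{s-1}{2}.
\label{F}
\end{equation}
The function $F_p$ has no real zeros. We denote its continuous phase by $\Phi_p(x)$, with $\Phi_p(0)=0$.

The quench is described by the truncated Wigner method \cite{Blakie}. We restrict $f$ to a finite-dimensional complex space $V$ and project Eq.~(\ref{eom}) on it. The initial data are drawn from the Wigner function of the Bogoliubov vacuum at any fixed $s_0<3$. The cutoff is removed by letting $V$ increase through a sequence whose union is dense in the functions of finite energy.

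As in Ref.~\cite{Ye}, walls are counted when the magnetization reaches a small threshold. The formation time $\hat t$ is the first time at which $\max_x|u|=a$. The wall number $N(X)$ is the largest number of alternations between $u>h\max|u|$ and $u<-h\max|u|$ within $|x|<X$. Here $h$ is a resolution, and $X=\infty$ is allowed. The crossover variable is
\begin{equation}
\Lambda=\frac{\tau_*}{\tau_q}\,L,\qquad L=\ln\frac1\eta .
\end{equation}

Our main result is the following. Fix $\Lambda>0$. Take $\eta\to0$, then $a\to0$, then remove the cutoff, and finally take $h\to0$. Define $\beta>0$ by
\begin{equation}
\sinh2\beta-2\beta=8\Lambda .
\label{beta}
\end{equation}

(1) {\it Formation time}: $r\hat t$ converges in probability to
\begin{equation}
\hat s=2+\cosh\beta .
\label{shat}
\end{equation}

(2) {\it Profile}: $u(x,\hat t)/a$ converges in distribution, uniformly in $x$, to $\mathrm{Re}(e^{i\alpha}F_p)$ normalized to unit maximum modulus. Here $p=(\hat s-1)/2$ and $\alpha$ is uniformly distributed.

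(3) {\it Wall number}: the limiting distribution of $N(X)$ is supported on the two integers adjacent to its mean, which is
\begin{equation}
\bar N(X)=\frac2\pi\,\Phi_p(X).
\label{NX}
\end{equation}
This fixes the distribution, and its variance is at most $1/4$. The total number has the mean
\begin{equation}
\bar N(\infty)=\frac{3+\cosh\beta}{2}.
\label{Ntot}
\end{equation}

The proof is in the Appendix. Equations (\ref{beta})--(\ref{Ntot}) contain no adjustable constant, so the crossover is universal in this limit. For example, $\Lambda\approx1.7$ gives three walls and $\Lambda\approx11.5$ gives five.

{\it KZM and Adiabatic Region}. For $\Lambda\gg1$ we have $\hat s\simeq2\sqrt\Lambda$. The function $v=e^{x^2/4}\,\mathrm{Re}(e^{i\alpha}F_p)$ solves
\begin{equation}
v''+\tfrac14(2\hat s-x^2)v=0 .
\label{weber}
\end{equation}
The walls therefore follow a semicircle law, with density $\sqrt{2\hat s-x^2}/2\pi$. In a fixed window, $\bar N(X)\simeq(2X/\pi)\Lambda^{1/4}$. Restoring trap units, the formation time and the central wall density are
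\begin{equation}
\hat t\simeq\Big(\frac{2L\tau_q}{\gamma c}\Big)^{1/2},\qquad
n_{\rm wall}\simeq\frac1\pi\Big(\frac{8\gamma^3L}{c\,\tau_q}\Big)^{1/4}.
\label{fast}
\end{equation}
These are the laws (\ref{kz}), now with prefactors. The total number $\bar N(\infty)\simeq\sqrt\Lambda$ has the exponent $1/2$, because the ordered region also shrinks as the ramp slows down.

For $\Lambda\ll1$,
\begin{equation}
\hat s\simeq3+\tfrac12(6\Lambda)^{2/3},\quad
\bar N(\infty)\simeq2+\tfrac14(6\Lambda)^{2/3}.
\end{equation}
The wall number tends to two. This is surprising, since the nodeless ground state appears already at $s=1$, the lowest level of $x^2-\partial_x^2$. That state has $\int u\,dx\neq0$, so reaching it would require the two wings of the cloud to change their relative phase. In Eq.~(\ref{eom}) the wings are infinitely heavy. Thus $\int u\,dx=0$ at all times, and a nonzero $u$ always changes sign. A related constraint restricts the motion of walls in the uniform gas \cite{Chou}.

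The plateau survives nonlinear saturation. For every sufficiently small $h$ there is a $\sigma>0$ with the following property. Take any solution of Eq.~(\ref{eom}) with initial energy $E_0$, at any ramp speed and with or without a cutoff. Then
\begin{equation}
N(\infty)\in\{1,2\}
\label{plateau}
\end{equation}
whenever $3\le s\le3+\sigma$ and $\sigma\int u^2dx>E_0$. The value one allows for a wall that lies too far out to be resolved. For small $\Lambda$ the pattern forms at $s-3\ll\sigma$, so Eq.~(\ref{plateau}) covers the nonlinear motion that follows.

The plateau ends only through the finite size $\rho=R/\ell$ of the cloud. Keeping the Thomas-Fermi weight, the net magnetization is proportional to $P=\int(1-x^2/\rho^2)u\,dx$. We show in the Appendix that, for $s>0$ and any amplitude,
\begin{equation}
|P(s)-P(s_0)|\le\frac{4(s-s_0)}{r\sqrt{3\rho}}\Big(E_0+\frac{2s^{5/2}}{15}\Big)^{1/2}.
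\label{Pbound}
\end{equation}
At fixed $s>1$ the single-domain ground state has $|P|$ of order one. At given $E_0$, following it from an unmagnetized state therefore requires
\begin{equation}
\tau_q\gtrsim\tau_*\sqrt{R/\ell}.
\label{tad}
\end{equation}
An estimate based on the local frequency $\omega_*$ would give $\tau_*$. The plateau occupies the interval between these two scales.

{\it Discussion and Conclusion}. We have solved the weak-noise crossover from Kibble-Zurek scaling to slow driving in a trapped condensate with SOC. It is centered at $\tau_q\sim L\tau_*$ and is given by Eqs.~(\ref{beta})--(\ref{Ntot}). Two features distinguish it in an experiment: the wall number fluctuates by at most one, and it levels off at two.

The result has a definite range. The limit $\ell/R\to0$ is taken first, so the drive of the Thomas-Fermi background and the motion of the wings are neglected. We then take $L\to\infty$ at fixed $\Lambda$, which makes the formation time long compared with $1/\omega_*$. For much shorter formation times each wave number grows independently, as in the uniform gas \cite{Ye,Feng}, and the prefactors in Eq.~(\ref{fast}) do not apply. Apart from Eqs.~(\ref{plateau}) and (\ref{Pbound}), we do not follow the walls after saturation.

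The parameters of Ref.~\cite{Liu} are $\gamma R\approx650$, $\omega_x=2\pi\times5$ Hz and a quoted variation $\kappa\approx0.004$. They give $\ell\approx13\,\mu$m and $\tau_*\sim10^4$ s, so the bend reported there near $150$ ms is far from this crossover. In that work the walls were counted at the end of the ramp, and the noise is not weak on the scale $\ell$ ($\eta^2\approx8$). We do not explain that bend.

A tighter trap and a larger $\kappa$ bring the crossover closer. For instance, $\gamma=5$, $R=8$, $\kappa=0.1$ and $10^5$ atoms give $\ell\approx0.2R$, $\eta\approx0.1$ and $\tau_*\approx10^3/\omega_x$. Since $L$ is then modest, corrections to the asymptotic formulas will be noticeable.

\section{Appendix}
\subsection{Long-Wavelength Equation}
In this subsection we use trap units. Write $\psi_{1,2}=\pm\sqrt{n(1\pm j)/2}\,e^{i(\theta\pm\varphi/2)}$, where $j=j_z$. The Lagrangian density of Eq.~(\ref{gp}) is $-n(\dot\theta+j\dot\varphi/2)-\mathcal H$, with
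\begin{align}
\mathcal H={}&\tfrac12(\partial_x\sqrt n)^2+\frac{nj_x^2}{8(1-j^2)}
+\frac n2\Big(\theta_x^2+\frac{\varphi_x^2}{4}+j\theta_x\varphi_x\Big)\nonumber\\
&+\gamma n\Big(j\theta_x+\frac{\varphi_x}{2}\Big)-\frac{\Omega n}{2}\sqrt{1-j^2}\cos\varphi\nonumber\\
&+\frac{\bar gn^2}{2}-\frac{(g_{12}-g)n^2j^2}{4}+\frac{x^2n}{2}.
\end{align}
We expand about the Thomas-Fermi state with $z=2$ power counting. Thus $\theta$ is of order one, $\partial_x$ and $j$ are of order $\ell^{-1}$, and $\partial_t$, $\epsilon$ and the density change $\delta n$ are of order $\ell^{-2}$. We keep terms up to order $\ell^{-4}$.

The relative phase $\varphi$ is gapped. Its sources $\delta n_x$, $\dot j$ and $(j\theta_x)_x$ are of order $\ell^{-3}$, so it contributes at order $\ell^{-6}$, as does the quantum pressure of $\delta n$. Gradients of the background shift $\epsilon$ by $O(1/\gamma^2R^2)$, which is a relative correction $O(\ell^2/R^2)$.

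With $\Delta=\Omega-(g_{12}-g)n$, the remaining spin and phase energy is
\begin{equation}
n\Big(\frac{\theta_x^2}{2}+\gamma j\theta_x+\frac{\Delta j^2}{4}+\frac{j_x^2}{8}+\frac{\Omega j^4}{16}\Big).
\end{equation}
It is minimized, to leading order, by $j=-2\gamma\theta_x/\Delta$. Near the transition $\Delta\simeq2\gamma^2$, and for $\kappa\ll1$ also $\Omega\simeq2\gamma^2$. The coefficient of $n\theta_x^2/2$ becomes $1-2\gamma^2/\Delta\simeq\epsilon(x,t)$.

The density enters through $-\delta n(\dot\theta-\kappa\theta_x^2/2)-\bar g\,\delta n^2/2$. The square of the ratio of $\kappa\theta_x^2$ to $\dot\theta$ is of order $\kappa(g_{12}-g)/\bar g\ll1$, so we drop the former. Eliminating $\delta n$ leaves
\begin{equation}
\mathcal L=\frac{\dot\theta^2}{2\bar g}-\frac{n(x)}{2}\Big[\epsilon\,\theta_x^2+\frac{\theta_{xx}^2+\theta_x^4}{4\gamma^2}\Big].
\end{equation}

The scales (\ref{scales}) satisfy $\kappa\ell^2/R^2=1/(4\gamma^2\ell^2)=1/(\omega_*\tau_*)$ and $\omega_*=c/(2\gamma\ell^2)$. In these units the action has the prefactor $1/\eta^2$, and the energy is
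\begin{equation}
E=\frac12\int\!dx\Big\{\dot\theta^2+\Big(1-\frac{x^2}{\rho^2}\Big)\big[u_x^2+(x^2-s)u^2+u^4\big]\Big\},
\label{energy}
\end{equation}
integrated over $|x|<\rho$. Setting $\rho=\infty$ gives Eq.~(\ref{eom}).

\subsection{Bogoliubov-de Gennes Equation}
The linear equation is $\ddot\theta=-A_s\theta$, where $A_s=\partial_x^4-\partial_x(x^2-s)\partial_x$ acts on square-integrable $\theta$. By Eq.~(\ref{fourier}) and Parseval's identity,
\begin{align}
\|\theta\|^2&=\pi\int_0^\infty|f|^2q^{-2}\,dq,\label{mass}\\
\langle\theta,A_s\theta\rangle&=\pi\int_0^\infty\big[|f'|^2+(q^2-s)|f|^2\big]dq .\label{form}
\end{align}
Finite energy makes $f$ continuous, and Eq.~(\ref{mass}) then forces $f(0)=0$. This is the constraint $\int u\,dx=0$. Both forms are invariant under $f\to e^{i\alpha}f$, so $A_s$ is a Hermitian operator on the complex space of functions $f$.

Hardy's inequality gives $A_0\ge1/4$. The term proportional to $s$ is compact relative to the rest of Eq.~(\ref{form}), so the spectrum below $1/4$ is discrete. The equation $A_s\theta=-\lambda^2\theta$ reads
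\begin{equation}
-f''+\Big(q^2+\frac{\lambda^2}{q^2}\Big)f=sf .
\end{equation}
Write $\lambda^2=p(p-1)$ with $p\ge1$. This is the radial oscillator, whose complete set of solutions is $f=q^pe^{-q^2/2}L_k^{(p-1/2)}(q^2)$ with $s=2p+1+4k$. Solving for $\lambda$ gives Eq.~(\ref{rates}), and $k=0$ gives Eq.~(\ref{F}). Each level is simple over the complex numbers, which means a doublet of real modes. Putting $s=2+\cosh\beta$ gives
\begin{equation}
\int_3^s\lambda_0\,ds'=\frac{\sinh2\beta-2\beta}{8}.
\label{gain}
\end{equation}

Next we count zeros. The function $f=q^pe^{-q^2/2}$ obeys $qf'=(p-q^2)f$, whose Fourier transform is
\begin{equation}
F_p''+xF_p'+(p+1)F_p=0 .
\end{equation}
This yields Eq.~(\ref{weber}). It also shows that $\mathrm{Im}(F_p^*F_p')=We^{-x^2/2}$, and $W>0$ by Eq.~(\ref{F}) at $x=0$. Hence $F_p$ never vanishes and $\Phi_p$ is strictly increasing. It is odd, since $F_p(-x)=F_p(x)^*$.

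Rescale $q\to q/x$ in Eq.~(\ref{F}) and rotate the contour by $\pi/8$. Dominated convergence gives
\begin{equation}
x^{p+1}F_p(x)\to\Gamma(p+1)e^{i\pi(p+1)/2}\quad(x\to+\infty),
\end{equation}
locally uniformly in $p\ge0$. So $\Phi_p(\infty)-\pi(p+1)/2$ is a multiple of $2\pi$ and is continuous in $p$. It vanishes at $p=0$, because $\mathrm{Re}\,F_0=\sqrt{\pi/2}\,e^{-x^2/2}>0$. Therefore
\begin{equation}
\Phi_p(\infty)=\pi(p+1)/2 .
\label{wind}
\end{equation}

The zeros of $\mathrm{Re}(e^{i\alpha}F_p)=|F_p|\cos(\Phi_p+\alpha)$ are simple. Those in $|x|<X$ correspond to the points of a lattice of spacing $\pi$ in an interval of length $2\Phi_p(X)$. For uniform $\alpha$, their number is one of the two integers adjacent to $2\Phi_p(X)/\pi$ and has that mean. With Eq.~(\ref{wind}), the total mean is $p+1=(s+1)/2$.

\subsection{Growth from Vacuum Noise}
We now prove statements (1)--(3). The idea that the fastest linear modes dominate the nonlinear solution up to a small amplitude is standard \cite{Guo,Wanner}. Here it has to be combined with a ramp through threshold.

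For fixed $V$, the projected equation is the ordinary differential equation $\ddot\theta=-A_s\theta+O(|\theta|^3)$. In this subsection $A_s$ is the projected operator, and $|\cdot|$ is the norm (\ref{mass}). Let $Z=(\theta,\dot\theta)$. The initial Wigner function is proportional to
\begin{equation}
\exp\big[-\big(\langle\theta,A_{s_0}^{1/2}\theta\rangle+\langle\dot\theta,A_{s_0}^{-1/2}\dot\theta\rangle\big)/\eta^2\big].
\end{equation}
Thus $Z=\eta\zeta$ initially, where $\zeta$ is a fixed nondegenerate Gaussian vector whose law is invariant under multiplication by $e^{i\alpha}$. The limit $\eta=e^{-\Lambda/r}\to0$ is the limit $r\to0$.

The lowest eigenvalue of $A_s$ decreases with $s$ and crosses zero at some $s_c\ge3$. For $s>s_c$ we call it $-\lambda^2$. Fix $S$ with $\int_3^S\lambda_0\,ds>2\Lambda$. As $V$ grows, the Rayleigh-Ritz principle gives $s_c\to3$ and $\lambda\to\lambda_0$ uniformly up to $S$. The eigenvector converges, up to a phase, in the energy norm, which controls $\max|u|$.

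Projection can only raise the second eigenvalue. For large $V$ the lowest level is therefore simple on $[s_c,S]$, and the second is positive near $s_c$. Hence there is a constant $0<c_0<1$ such that
\begin{equation}
A_s\ge-c_0^2\lambda^2\quad\text{on the range of }Q,\qquad s_c<s\le S .
\label{gap}
\end{equation}
Here $Q$ projects orthogonally to the normalized lowest eigenvector $\phi(s)$. We choose its phase so that $\langle\phi,\phi'\rangle=0$, where a prime now denotes $d/ds$. The constants $C$ below do not depend on $r$ or $a$.

{\it Step 1: a crude bound}. Fix $s_1>s_c$ and let $\bar\lambda=\lambda(s_1)$. For $s\le s_1$ we have $A_s\ge-\bar\lambda^2$. Put $Y^2=|\dot\theta|^2+\langle\theta,(A_s+2\bar\lambda^2)\theta\rangle$. The linear equation gives
\begin{equation}
\Big|\frac{dY^2}{dt}\Big|\le4\bar\lambda^2|\theta||\dot\theta|+CrY^2\le(2\bar\lambda+Cr)Y^2 .
\label{crude}
\end{equation}
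So all linear propagators within $[s_0,s_1]$, forward or backward, have norm at most $Ce^{K(s_1)/r}$, where $K(s)=\lambda(s)(s-s_0)$. Note that $K(s)\to0$ as $s\downarrow s_c$.

{\it Step 2: invariant cones}. On $[s_1,S]$ define
\begin{align}
b&=\langle\phi,\dot\theta+\lambda\theta\rangle,\qquad b_-=\langle\phi,\dot\theta-\lambda\theta\rangle,\\
w^2&=|b_-|^2+|Q\dot\theta|^2+\langle Q\theta,(A_s+2c_0^2\lambda^2)Q\theta\rangle .
\end{align}
By Eq.~(\ref{gap}), $|b|+w$ is comparable to $|Z|$. For the linear equation at fixed $s$ we have $\dot b=\lambda b$ and $\dot b_-=-\lambda b_-$. By the estimate (\ref{crude}), $w$ grows at a rate of at most $c_0\lambda$. Restoring the ramp and the cubic term,
\begin{align}
\dot b&=\Big(\lambda+\frac{r\lambda'}{2\lambda}\Big)b+O(rw+|Z|^3),\label{bdot}\\
\dot w&\le c_0\lambda w+C(r|Z|+|Z|^3).\label{wdot}
\end{align}
In Eq.~(\ref{bdot}) we used $\phi'\perp\phi$ and $\langle\phi,\theta\rangle=(b-b_-)/2\lambda$. Let $y=w/|b|$. While $y\le2$, it follows that
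\begin{align}
\tfrac{d}{dt}\ln|b|&=\lambda+O(r+|b|^2),\label{c1}\\
\dot y&\le-(1-c_0)\lambda y+C(r+|b|^2),\label{c2}\\
\big|\tfrac{d}{dt}\arg b\big|&\le C(ry+|b|^2).\label{c3}
\end{align}
The terms in $|b|^2$ are absent for the linear equation. The cones $y\le1$ and $y\le2$ are thus invariant as long as $r$ and these terms are small.

{\it Step 3: the noise enters the cone}. Put $K_1=K(s_1)$, and define $s_2$ by
\begin{equation}
(1-c_0)I=3K_1,\qquad I=\int_{s_1}^{s_2}\lambda\,ds .
\end{equation}
As $s_1\downarrow s_c$ we also have $s_2\downarrow s_c$. Hence $K_2=K(s_2)$ can be made as small as we wish, and we take $K_2<\Lambda/4$.

Consider the linear equation first. The solution with $b=1$ and $w=0$ at $s_1$ reaches $|b|\ge C^{-1}e^{I/r}$ at $s_2$, by Eqs.~(\ref{c1}) and (\ref{c2}). By Step 1, its data at $s_0$ have norm at most $Ce^{K_1/r}$. The complex-linear map from initial data to $b(s_2)$ therefore has norm at least $C^{-1}e^{(I-K_1)/r}$.

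For the random data, $b(s_2)$ is then a complex Gaussian variable with uniform phase, and with probability tending to one
\begin{equation}
|b(s_2)|\ge r\eta\,e^{(I-K_1)/r},\qquad|\zeta|\le1/r .
\label{event}
\end{equation}
Suppose that $w\ge|b|$ throughout $[s_1,s_2]$. Step 1 and Eq.~(\ref{wdot}) would give
\begin{equation}
w(s_2)\le\frac{C\eta}{r}e^{(K_1+c_0I)/r}=\frac{C\eta}{r}e^{(I-2K_1)/r}.
\end{equation}
For small $r$ this is less than $|b(s_2)|$, a contradiction. So the linear solution enters the cone $y\le1$, and it is still there at $s_2$.

Apply Step 1 with $s_2$ in place of $s_1$. Up to $s_2$ the linear solution is bounded by $C\eta r^{-1}e^{K_2/r}$. By Duhamel's formula and continuity, the nonlinear solution differs from it by at most $C\eta^3r^{-4}e^{4K_2/r}$. This is exponentially smaller than the lower bound in Eq.~(\ref{event}). At $s_2$ the nonlinear solution thus has $y\le2$, an asymptotically uniform $\arg b$, and
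\begin{equation}
-\Lambda-o(1)\le r\ln|b|\le-\Lambda+K_2+o(1).
\end{equation}

{\it Step 4: growth to the threshold}. Let $t_2=s_2/r$. After this time, and while $|b|$ is below a small constant, Eq.~(\ref{c1}) makes $|b|$ grow at a rate of at least $\lambda(s_1)/2$. Hence $\int_{t_2}^t|b|^2dt'\le C|b(t)|^2$. Integrating Eqs.~(\ref{c1})--(\ref{c3}) gives
\begin{align}
\Big|r\ln|b|+\Lambda-\int_{s_c}^s\lambda\,ds'\Big|&\le K_2+o(1),\label{fin}\\
y\le2e^{-(t-t_2)/C}&+C(r+|b|^2),\\
|\arg b(t)-\arg b(t_2)|&\le C(r+|b|^2).
\end{align}
Moreover $\theta=(b/2\lambda)[\phi+O(y)]$. The threshold $\max|u|=a$ is therefore first reached when $|b|$ is comparable to $a$. By then $t-t_2$ is of order $1/r$, so $y=O(a^2)+o(1)$ and $r\ln|b|=o(1)$.

Now let $r\to0$, then $a\to0$, and then $s_1\downarrow s_c$. Equation (\ref{fin}) shows that formation occurs where $\int_{s_c}^s\lambda\,ds'=\Lambda$. The profile there is that of $e^{i\alpha}\phi$ with uniform $\alpha$. Removing the cutoff and using Eq.~(\ref{gain}) proves (1) and (2).

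Finally, suppose that the normalized profile is uniformly within $h$ of its limit. A point at which it exceeds $h$ in modulus has the sign of the limit, so no extra alternation is counted. Every nodal interval of the limit whose peak exceeds $2h$ is detected. The probability of having a lower peak tends to zero with $h$. The count of the previous subsection then proves (3).

\subsection{Energy Bounds}
The energy (\ref{energy}) obeys $\dot E=-\frac r2\int(1-x^2/\rho^2)u^2dx\le0$. Hence $E\le E_0$ at all times.

To prove Eq.~(\ref{plateau}), take $\rho=\infty$ and let $H=x^2-\partial_x^2$. Under the constraint $f(0)=0$, the levels of $H$ are $3,7,11,\dots$, and the lowest eigenspace consists of the functions $\mathrm{Re}(BF_1)$ with complex $B$. Split $u=u_\parallel+u_\perp$ accordingly, orthogonally in $L^2$. Then $\langle u_\perp,Hu_\perp\rangle\ge7\|u_\perp\|^2$. For $3\le s<7$, the bound $E\le E_0$ implies
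\begin{equation}
\Big(1-\frac s7\Big)\langle u_\perp,Hu_\perp\rangle\le2E_0+(s-3)\|u_\parallel\|^2 .
\end{equation}
Using $\max u_\perp^2\le\|u_\perp\|\,\|\partial_xu_\perp\|$, we obtain
\begin{equation}
\max u_\perp^2\le\frac{\sqrt7}{7-s}\big[2E_0+(s-3)\|u_\parallel\|^2\big].
\end{equation}
Under the conditions of Eq.~(\ref{plateau}), these inequalities give $\max|u_\perp|\le C\sqrt\sigma\max|u_\parallel|$.

By Eq.~(\ref{wind}), $u_\parallel$ has at most two zeros. On the interval $|\Phi_1|\le3\pi/4$, the modulus $|F_1|$ is bounded below, and $\cos(\Phi_1+\alpha)$ reaches both $1/\sqrt2$ and $-1/\sqrt2$ for every $\alpha$. So $u_\parallel$ always has a sign change that is resolved at a fixed small $h$. Choosing $\sigma$ small compared with $h^2$ proves Eq.~(\ref{plateau}).

For finite $\rho$, integration by parts gives $\dot P=2\rho^{-2}\int x\dot\theta\,dx$. By the Cauchy-Schwarz inequality,
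\begin{equation}
|\dot P|\le\sqrt{8/3\rho}\;\|\dot\theta\| .
\end{equation}
Also $(x^2-s)u^2+u^4\ge-(s-x^2)_+^2/4$, and $\int(s-x^2)_+^2dx=16s^{5/2}/15$ for $s>0$. Hence $\|\dot\theta\|^2\le2E_0+4s^{5/2}/15$ at all times up to $s/r$. Integrating over the duration $(s-s_0)/r$ proves Eq.~(\ref{Pbound}).

\end{document}
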